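\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
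\title[Particle detectors on all states of bounded energy]{Particle detectors on all states of bounded energy in local relativistic QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Haag-Kastler theories with a mass gap and an isolated mass shell in $d\geq3$ space dimensions. We show that the Haag-Ruelle creation and annihilation operators converge in norm on every subspace of bounded energy. The Hilbert space factorizes into the Fock space of outgoing particles and a space which contains no such particles. It follows that arbitrary products of Araki-Haag detectors, fitted with a phase-space collimator, converge strongly on all states of bounded energy. Neither a relation between the detectors and the state nor a separation of velocities is required. For $d\geq5$ we remove the collimator under the spectral condition of Dybalski and G\'erard, which extends their theorem from two detectors to any number. The proofs rest on a new a priori bound for almost local operators which annihilate the vacuum.
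\end{abstract}
\maketitle

\section{Introduction}

To interpret a quantum theory in terms of particles, one needs counters whose readings settle down at large times in every state. In quantum mechanics such asymptotic observables underlie the proofs of asymptotic completeness \cite{SiSo87,Gr90,De93}. In massive relativistic QFT they have been constructed only on special subspaces. Here we construct them on all states of bounded energy, in any theory of the type described in Subsect.~\ref{nets} with $d\geq3$ space dimensions.

The standard counters are those of Araki and Haag \cite{AH67},
\begin{equation}\label{AH}
C_t=\int h\Big(\frac xt\Big)(B^*B)(t,x)\,dx ,
\end{equation}
where $h\in C_0^\infty(\R^d)$ and $B$ is an almost local operator which absorbs a particle. By \cite{AH67} and a uniform bound of Buchholz \cite{Bu90}, they converge on Haag-Ruelle scattering states of bounded energy. Three results go beyond that subspace.
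\begin{itemize}
\item[-] Dybalski and G\'erard \cite{DG14a} proved strong convergence of $C_{1,t}C_{2,t}\one_\Delta(U)$. They assume that $h_1,h_2$ have disjoint supports and that the energy-momentum region $\Delta$ is such that $B_1B_2$ maps its spectral subspace to the vacuum.
\item[-] In \cite{DG14b} they treated $n$ detectors under analogous conditions, after inserting a cutoff to the phase-space region where $|x/t-\nabla\om(D_x)|$ is small. Here $\om(p)=\sqrt{p^2+m^2}$. That result does not cover the unmodified detectors \eqref{AH} for $n\geq3$.
\item[-] Kruse \cite{Kr24} proved convergence of a single detector \eqref{AH} on those vectors of the absolutely continuous subspace which $B$ maps to one-particle states.
\end{itemize}
In all three cases the state is matched to the detectors, so that at most one particle is left after the absorption.

Our main result, Thm.~\ref{main}, dispenses with this matching. We fit the detector with a \emph{collimator}, which restricts it to the region $|x-t\nabla\om(D_x)|\lesssim t^\alpha$, where $0<\alpha<1-2/d$. Products of any number $n\geq1$ of such detectors converge strongly on all states of bounded energy, whatever the supports of the $h_i$. The collimator does not change the response to outgoing particles: the limit is given by the Araki-Haag formula. Behind this lies Thm.~\ref{LSZ}, by which the Haag-Ruelle operators converge on all states of bounded energy and
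\begin{equation}\label{fact}
\cH\simeq\Gamma(\fh)\otimes\cK .
\end{equation}
Here $\Gamma(\fh)$ is the Fock space over the one-particle space, and $\cK$ consists of the states without outgoing particles from the mass shell. For $d\geq5$, Thm.~\ref{bare} gives the theorem of \cite{DG14a} for any number of unmodified detectors.

The factor $\cK$ cannot be avoided. In \cite{DG14a} a free field is tensored with the even part of a second free field to obtain a theory which is not asymptotically complete. There $\cK$ is the even Fock space of the second field and describes pairs of charged particles. Relation \eqref{fact} says that asymptotic completeness can fail only through such a tensor factor.

Let us outline the proof. The time derivative of a Haag-Ruelle operator has the form $\int g_t(x)J^*(t,x)dx$, where $g_t=O(t^{-d/2})$ is a Klein-Gordon wave and $J\Om=J^*\Om=0$. Cook's method applies for $d\geq3$ if the matrix elements of $J(x)$ between states of bounded energy are integrable in $x$. Integrability of this kind was introduced in \cite{Dy10} as an additional regularity condition. In Thm.~\ref{L1} we derive it from the axioms, up to a loss $R^\epsilon$ on a ball of radius $R$.

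For this we must exclude states of bounded energy which differ from the vacuum throughout a large region, but contain nothing there that an energy-decreasing operator could remove. (For $d=1$, a kink and an antikink enclosing a second vacuum should form such a state.) We introduce a local observable $\xi$, the logarithm of an exponentially weighted average over a region of size $\tau$. One may think of $-\xi$ as the distance to the nearest excitation, in units of $\tau$. Smooth functions $u$ of $\xi$ satisfy $\|[u,[H,u]]\|=O(\tau^{-2})$, which is better by one power of $\tau$ than what time averaging gives. We then split $u$ according to its energy-momentum transfer. Small transfers are controlled by positivity of energy and a Sobolev-type inequality, which needs $d\geq3$. Energy-decreasing transfers are controlled by Buchholz's lemma, and the rest by the $f$-sum rule.

Several ingredients are borrowed. The collimator, including the range of $\alpha$, was used by Soffer and Wu \cite{SW22} for Schr\"odinger equations. Gaussian time averages are a standard tool for gapped lattice systems \cite{Has04}. The passage from asymptotic fields to a Fock factorization is familiar from non-relativistic QFT, see e.g.\ \cite{DeG99}. For massless particles, asymptotic fields beyond the scattering subspace were obtained by Buchholz \cite{Bu77} from Huygens' principle, which is not available here. The reduction in Sect.~\ref{secbare} to a wave function solving a free equation with a source is that of \cite{DG14a,DG14b}.

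We do not settle the whole problem. It remains open whether the unmodified detectors \eqref{AH} converge, even weakly, on all states of bounded energy. The analogue of Thm.~\ref{bare} for $n\geq3$ and $d\leq4$ is also open. Finally, unlike \cite{DG14a,DG14b,Kr24}, our results say nothing about $d\leq2$, and so do not apply to $\lambda\phi^4_2$.

Sect.~\ref{frame} states the assumptions and results, and Sect.~\ref{prep} collects preliminary estimates. The a priori bound is proved in Sect.~\ref{seccount}. Sect.~\ref{secLSZ} treats the Haag-Ruelle operators, Sect.~\ref{secmain} the collimated detectors and Sect.~\ref{secbare} the unmodified ones.

\section{Framework and results}\label{frame}

\subsection{Nets of local observables}\label{nets}
Let $\cO\mapsto\fA(\cO)\subset B(\cH)$ be an isotonous, local net of von Neumann algebras, indexed by the open bounded subsets of $\R^{1+d}$, and let $\fA$ be the $C^*$-algebra it generates. The net is covariant under a strongly continuous unitary representation $U(t,x)=\e^{\I(tH-x\cdot P)}$. We write $B(z)=U(z)BU(z)^*$ for $z=(t,x)$, and $B(x)=B(0,x)$. The spectral projections of $(H,P)$ are denoted by $\one_\Delta(U)$. We assume that for some $0<m<\mu$
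\begin{equation}\label{spec}
\Sp U\subset\{0\}\cup H_m\cup\{(E,p):E\geq\sqrt{p^2+\mu^2}\},\qquad H_m=\{(\om(p),p):p\in\R^d\},
\end{equation}
and that $\one_{\{0\}}(U)$ projects onto a unit vector $\Om$ which is cyclic for $\fA$. These are the assumptions of \cite{DG14a}. Throughout, $d\geq3$. We set
\[
\fh=\one_{H_m}(U)\cH,\quad \cH_E=\one_{[0,E]}(H)\cH,\quad \cH_{\rm c}=\bigcup_E\cH_E,\quad \|T\|_E=\|T\one_{[0,E]}(H)\| .
\]

\subsection{Relevant classes of observables}
Let $\cO_r=\{|t|+|x|<r\}$. An operator is \emph{almost local} if its distance from $\fA(\cO_r)$ is $O(r^{-\infty})$. The \emph{transfer} $\supp\widehat B$ of $B$ is the support of the distribution $\int\e^{-\I(Et-p\cdot x)}B(t,x)dtdx$. The operator $B$ maps $\one_\Delta(U)\cH$ into the spectral subspace of the closure of $\Delta+\supp\widehat B$.

\begin{definition}
$\cL_0$ is the space of $B\in\fA$ whose transfer is compact and disjoint from $\{E\geq|p|\}$, and for which $z\mapsto B(z)$ is smooth in norm with all derivatives almost local. $\cL_m$ is the subspace of those $B$ with $(-\supp\widehat B)\cap\Sp U\subset H_m$.
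\end{definition}

For $B\in\cL_m$ we have $B\Om=0$ and $B^*\Om\in\fh$. By cyclicity, $\fh_0=\{B^*\Om:B\in\cL_m\}$ is dense in $\fh$. Choose a real even $\theta\in C_0^\infty(\R^d)$ equal to $1$ near the momentum transfer of $B$. Let $k_t$ be the convolution kernel of $\theta(D_x)\e^{\I t\om(D_x)}$, where $D_x=-\I\nabla_x$, and put
\begin{equation}\label{bt}
b_t(y)=\int k_t(y-x)B(t,x)\,dx .
\end{equation}
This does not depend on $\theta$. The usual Haag-Ruelle creation operators are $\int f(y)b_t(y)^*dy$ with $f\in\mathcal S(\R^d)$.

\subsection{Results}
Fix $0<\alpha<1-2/d$ and a real $\chi\in C_0^\infty(\R^d)$ with $\chi(0)=1$. The \emph{collimator} is the operator on $L^2(\R^d)$
\[
\Lambda_t=\chi\Big(\frac{x-t\nabla\om(D_x)}{t^\alpha}\Big)=\e^{-\I t\om(D_x)}\chi\Big(\frac x{t^\alpha}\Big)\e^{\I t\om(D_x)} .
\]
For $B\in\cL_m$, $h\in C_0^\infty(\R^d)$ and $h_t(x)=h(x/t)$, the \emph{collimated detector} is
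\begin{equation}\label{coll}
C_t^\alpha=\int B^*(t,x)\,(\Lambda_th_t\Lambda_t)(x,y)\,B(t,y)\,dxdy .
\end{equation}
It is well defined on $\cH_{\rm c}$ by \eqref{L2} below. Replacing $\Lambda_t$ by $1$ gives \eqref{AH}.

\begin{theorem}\label{main}
For every $B\in\cL_m$ and $h\in C_0^\infty(\R^d)$, the detector $C^\alpha_t$ converges strongly on $\cH_{\rm c}$ as $t\to\infty$. Its limit $C^+$ is independent of $\alpha$ and $\chi$. For any $n\geq1$, any such pairs $(B_i,h_i)$ and any bounded Borel set $\Delta$,
\[
\slim_{t\to\infty}C^\alpha_{1,t}\cdots C^\alpha_{n,t}\one_\Delta(U)=C_1^+\cdots C_n^+\one_\Delta(U).
\]
\end{theorem}

The next theorem identifies the limit. We denote by $a^*(\psi)$, $a(\psi)$ and $\Om_F$ the creation and annihilation operators and the vacuum of $\Gamma(\fh)$.

\begin{theorem}\label{LSZ}
\begin{enumerate}
\item Let $B\in\cL_m$ and $\psi=B^*\Om$. There are operators $a_+(\psi)$, $a_+^*(\psi)$ on $\cH_{\rm c}$, depending only on $\psi$, such that for all $E,\epsilon>0$ and $t\geq1$
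\begin{equation}\label{rate}
\|b_t(0)-a_+(\psi)\|_E+\|b_t(0)^*-a_+^*(\psi)\|_E\leq c\,t^{1-d/2+\epsilon}.
\end{equation}
\item Let $\cK$ be the closure of $\{\Phi\in\cH_{\rm c}:a_+(\psi)\Phi=0\ \forall\psi\in\fh_0\}$. Then
\[
W\big(a^*(\psi_1)\cdots a^*(\psi_k)\Om_F\otimes\Phi\big)=a_+^*(\psi_1)\cdots a_+^*(\psi_k)\Phi
\]
defines a unitary $W:\Gamma(\fh)\otimes\cK\to\cH$ which intertwines $\Gamma(U|_\fh)\otimes U|_\cK$ with $U$.
\item The limit in Thm.~\ref{main} is $C^+=W(d\Gamma(\kappa)\otimes1)W^*$, where
\[
\kappa=h(\nabla\om(P))\int|B^*(y)\Om\ra\la B^*(y)\Om|\,dy\in B(\fh).
\]
\end{enumerate}
\end{theorem}

The Haag-Ruelle scattering states form the subspace $W(\Gamma(\fh)\otimes\Om)$. By (3), the joint kernel of all the $C^+$ is $\cK\cap\cH_{\rm c}$. So the theory is asymptotically complete if and only if every nonzero vector of bounded energy orthogonal to $\Om$ triggers some detector $C^+$.

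\begin{theorem}\label{bare}
Let $d\geq5$, $n\geq2$ and $B_1,\dots,B_n\in\cL_m$. Let $h_1,\dots,h_n\in C_0^\infty(\R^d)$ have pairwise disjoint supports, and let $\Delta$ be a bounded Borel set with
\begin{equation}\label{adm}
(\overline\Delta+\supp\widehat B_1+\dots+\supp\widehat B_n)\cap\Sp U\subset\{0\}.
\end{equation}
Then the unmodified detectors \eqref{AH} satisfy
\[
\slim_{t\to\infty}C_{1,t}\cdots C_{n,t}\one_\Delta(U)=C_1^+\cdots C_n^+\one_\Delta(U),
\]
and the range of this operator consists of $n$-particle Haag-Ruelle scattering states.
\end{theorem}

Condition \eqref{adm} is part of the $\Delta$-admissibility assumed in \cite{DG14a,DG14b}. All three theorems depend on the following bound.

\begin{theorem}\label{L1}
Let $J$ be almost local with $J\Om=J^*\Om=0$. For all $E,\epsilon>0$ there is $c$ such that
\[
\int_{|x|\leq R}|\la\Phi,J(x)\Psi\ra|\,dx\leq cR^\epsilon\|\Phi\|\|\Psi\|,\qquad R\geq1,\quad\Phi,\Psi\in\cH_E .
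\]
\end{theorem}

\section{Preparations}\label{prep}

\subsection{Notation}
We write $\la x\ra=(1+x^2)^{1/2}$ and $\ad_XT=[X,T]$. The norm $|z|$ on $\R^{1+d}$ is the Euclidean one. For operators, $O(\cdot)$ refers to the norm. For $e=(1,v)$ with $|v|\leq1$ we set $P_e=H-v\cdot P\geq0$ and $\partial_eT=\frac d{ds}T(se)|_{s=0}=\I[P_e,T]$. By the stationary phase method \cite{RS3}, $\|k_t\|_2$ is constant and
\begin{equation}\label{kern}
|k_t(x)|\leq c\la t\ra^{-d/2},\qquad |k_t(x)|\leq c_N\la x\ra^{-N}\ \text{ for }|x|\geq2|t| .
\end{equation}

\subsection{Square integrability}
The following lemma is due to Buchholz \cite{Bu90}. We recall the proof because the constant matters.

\begin{lemma}\label{Bu}
Let $T\in B(\cH)$ and $\gamma=\int\|[T,T^*(x)]\|dx$. If all products of $n$ spatial translates of $T$ annihilate $\Psi$, then $\int\|T(x)\Psi\|^2dx\leq n\gamma\|\Psi\|^2$.
\end{lemma}
\begin{proof}
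Let $Q=\int_K(T^*T)(x)dx$ with $K$ compact. Let $q_n$ be the supremum of $\la\Psi,Q\Psi\ra$ over such $\Psi$ with $\|\Psi\|\leq1$, so that $q_1=0$. We have
\[
\|Q\Psi\|^2=\int_{K\times K}\big(\la T(y)T(x)\Psi,T(x)T(y)\Psi\ra+\la T(x)\Psi,[T(x),T^*(y)]T(y)\Psi\ra\big)dxdy .
\]
By the Cauchy-Schwarz inequality and Schur's test, this is at most $(q_{n-1}+\gamma)\la\Psi,Q\Psi\ra$. Hence $q_n\leq q_{n-1}+\gamma$.
\end{proof}

A well-known consequence \cite{Bu90,DG14a} is
\begin{equation}\label{L2}
\int\|B(x)\Psi\|^2dx\leq c_{B,E}\|\Psi\|^2,\qquad B\in\cL_0,\ \Psi\in\cH_E .
\end{equation}

\begin{lemma}\label{near}
\begin{enumerate}
\item Let $B\in\cL_m$, and let $O$ be a neighbourhood of the compact set $(-\supp\widehat B)\cap H_m$. There is $B'\in\cL_m$ with $-\supp\widehat{B'}\subset O$ and $B'^*\Om=B^*\Om$.
\item Let $B_1,B_2\in\cL_0$ lower the energy by at least $m/2$. Then for $\Psi\in\cH_E$ and all $N$,
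\[
\int\|[B_1(x),B_2(x+y)]\Psi\|^2dx\leq c_{N}\la y\ra^{-N}\|\Psi\|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), multiply $\widehat B$ by a smooth cutoff function. For (2), let $T=[B_1,B_2(y)]$. By almost locality, $\|T\|=O(\la y\ra^{-\infty})$, and $\|[T,T^*(x)]\|=O(\la x\ra^{-\infty})$ uniformly for $|x|\geq4|y|$. Apply Lemma~\ref{Bu} with $n>E/m$.
\end{proof}

\section{Counting local excitations}\label{seccount}

Thm.~\ref{L1} will follow from a quantitative estimate for strictly local operators.

\begin{proposition}\label{count}
Given $E,N>0$, there are $c,\tau_0$ such that
\[
\int_{|x|\leq R}\|C(x)\Psi\|^2dx\leq c\,\tau^{4d+11}\Big(1+R^d\big(\|C\Om\|^2+\tau^{-N}\big)\Big)
\]
for all $\tau\geq\tau_0$, $R\geq1$, all $C\in\fA(\cO_\tau)$ with $\|C\|\leq1$ and all unit vectors $\Psi\in\cH_E$.
\end{proposition}

In this section $\tau$ is large, and no constant depends on $C$, $\tau$ or $R$.

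\subsection{A slowly varying observable}
Put $\zeta=\|C\Om\|^2$ and
\[
A=(\pi\tau)^{-1/2}\int_{-\tau}^\tau\e^{-s^2/\tau}\big((C^*C)(s,0)-\zeta\big)ds,\qquad \tilde A=\int_{|z|\leq1}A(z)dz .
\]
Then $A=A^*\in\fA(\cO_{2\tau})$ and $\|A\|\leq1$. The vector $(C^*C-\zeta)\Om$ is orthogonal to $\Om$, so its energy is at least $m$. Extending the $s$-integral to $\R$ costs at most $\e^{-\tau}$ and multiplies this vector by $\e^{-\tau H^2/4}$. Hence
\begin{equation}\label{Avac}
\|A\Om\|\leq2\e^{-\lambda\tau},\qquad\lambda=\min(1,m^2/4).
\end{equation}
With $w(z)=\max(\e^{-\lambda|z|}-\e^{-\lambda\tau},0)$ we define
\[
Y=\int_{|z|\leq\tau}\big(w(z)A(z)^2+\e^{-\lambda\tau}\big)dz,\qquad \xi=\frac{\log Y}{\lambda\tau}\in\fA(\cO_{4\tau}).
\]
For large $\tau$ we have $\e^{-\lambda\tau}\leq Y\leq\e^{\lambda\tau}$, so $\|\xi\|\leq1$. By a \emph{cutoff} we mean a function $f\in C_0^\infty((-\frac34,2))$ with $0\leq f\leq1$. We write $f\prec\tilde f$ if $\tilde f=1$ near $\supp f$.

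\begin{lemma}\label{slow}
Let $f\prec\tilde f$ be cutoffs, $u=f(\xi)$ and $\tilde u=\tilde f(\xi)$.
\begin{enumerate}
\item $\|u\Om\|=O(\tau^{-\infty})$.
\item If $f=1$ on $[-\frac12,1]$, then $\tilde A\leq cu^2+O(\tau^{-\infty})$.
\item The map $z\mapsto u(z)$ is $C^1$ in norm. For $e=(1,v)$ with $|v|\leq1$, the operator $S_e=[u,\partial_eu]$ satisfies
\[
\|S_e\|\leq c\tau^{-2},\qquad S_e=\tilde uS_e\tilde u+O(\tau^{-\infty}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $u^2\leq\e^{3\lambda\tau/4}Y$, and $\la\Om,Y\Om\ra\leq c\tau^{d+1}\e^{-\lambda\tau}$ by \eqref{Avac}.

(2) By the Cauchy-Schwarz inequality, $\tilde A^2\leq c\int_{|z|\leq1}A(z)^2dz\leq cY$. Moreover $(1-u)Y(1-u)\leq\e^{-\lambda\tau/2}$. Thus $\tilde A=u\tilde Au+O(\tau^{-\infty})$.

(3) Since $w\in W^{1,1}$, the map $z\mapsto Y(z)$ is $C^1$ in norm, with $\partial_eY=-\int(e\cdot\nabla w)(z)A(z)^2dz$. Therefore
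\[
\pm\partial_eY\leq2\lambda\int_{|z|\leq\tau}\e^{-\lambda|z|}A(z)^2dz\leq2\lambda Y,
\]
and $K=Y^{-1/2}(\partial_eY)Y^{-1/2}$ has norm at most $2\lambda$. The operator $X=\log Y$ is also $C^1$, and Duhamel's formula gives $K=\int_{-1/2}^{1/2}\e^{rX}(\partial_eX)\e^{-rX}dr$. The Schwartz function $\beta(s)=\frac\pi2\cosh^{-2}(\pi s)$ satisfies $\int\beta(s)\e^{\I sx}ds=\frac{x/2}{\sinh(x/2)}$. This inverts the last relation:
\[
\partial_eX=\int\beta(s)\,\e^{\I sX}K\e^{-\I sX}ds .
\]
(The inversion formula is checked blockwise for self-adjoint $X$ with finite spectrum, and extends by norm continuity.) Integration by parts gives $\|\ad_X^j\partial_eX\|\leq2\lambda\|\beta^{(j)}\|_1$, that is,
\begin{equation}\label{adxi}
\|\ad_\xi^j\partial_e\xi\|\leq c_j\tau^{-j-1},\qquad j\geq0 .
\end{equation}
For a cutoff $g(x)=\int\hat g(k)\e^{\I kx}dk$, put
\[
L_gT=\int\I k\,\hat g(k)\int_0^1\e^{\I sk\xi}\,T\,\e^{\I(1-s)k\xi}\,ds\,dk .
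\]
The norm of $L_g$ is bounded in terms of $g$ alone, and $L_g$ commutes with $\ad_\xi$. Furthermore $\partial_eg(\xi)=L_g\partial_e\xi$ and $\ad_{g(\xi)}=L_g\ad_\xi$. So \eqref{adxi} yields
\begin{equation}\label{adg}
\|\ad_{g(\xi)}^j\partial_eu\|=\|L_g^jL_f\ad_\xi^j\partial_e\xi\|\leq c_j\tau^{-j-1}.
\end{equation}
The case $g=f$, $j=1$ is the bound on $S_e$. Now choose $f\prec g\prec\tilde f$. Since $(1-\tilde u)g(\xi)=0$ and $g(\xi)u=u$, for every $j$
\[
(1-\tilde u)S_e=-(1-\tilde u)(\partial_eu)u=(-1)^{j+1}(1-\tilde u)\big(\ad_{g(\xi)}^j\partial_eu\big)u .
\]
This is $O(\tau^{-\infty})$ by \eqref{adg}. As $S_e^*=-S_e$, the same holds for $S_e(1-\tilde u)$.
\end{proof}

\subsection{Small energy-momentum transfers}

\begin{lemma}\label{cap}
Let $u$ be as in Lemma~\ref{slow}. If $\Sigma\subset\R^{1+d}$ is a Borel set of diameter at most $\rho$ on which the energy is at most $E$, then
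\[
\|\one_\Sigma(U)u\one_\Sigma(U)\|\leq c(\rho\tau)^{(d-2)/2}+O(\tau^{-\infty}).
\]
\end{lemma}
\begin{proof}
Let $\Phi=\one_\Sigma(U)\Phi$ be a unit vector, $\varphi(z)=\la\Phi,u(z)\Phi\ra$, and $e=(1,v)$ with $|v|=1$. Take finitely many points $x_j$ of a lattice $x_0+9\tau\mathbb Z^d$, and set
\[
g_j=\partial_e\varphi(0,x_j),\qquad G=\sum_jg_ju(x_j).
\]
By locality, $[G,\partial_eG]=\sum_jg_j^2S_e(x_j)$, which has norm at most $c_0\tau^{-2}\sum_jg_j^2$. The first two derivatives of $\e^{-\I sG}P_e\e^{\I sG}$ in $s$ are unitary conjugates of $\partial_eG$ and $-\I[G,\partial_eG]$. Taylor's formula and $P_e\geq0$ give
\[
0\leq\la\e^{\I sG}\Phi,P_e\e^{\I sG}\Phi\ra\leq2E+\Big(s+\frac{c_0s^2}{2\tau^2}\Big)\sum_jg_j^2 .
\]
For $s=-\tau^2/c_0$ this reads $\sum_jg_j^2\leq4c_0E\tau^{-2}$. We let the $x_j$ exhaust the lattice and integrate $x_0$ over a cell. Doing so for $v$ and $-v$ along each axis, we obtain
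\begin{equation}\label{grad}
\int|\nabla_x\varphi(0,x)|^2dx\leq c\tau^{d-2}.
\end{equation}
The Fourier transform of $\varphi(0,\cdot)$ is supported in $\{|k|\leq\rho\}$. Since $d\geq3$, the function $|k|^{-1}$ has $L^2$ norm $c\rho^{(d-2)/2}$ on this ball. By \eqref{grad}, $\varphi(0,\cdot)$ is therefore a constant plus the inverse Fourier transform of a function with $L^1$ norm at most $c(\rho\tau)^{(d-2)/2}$. The constant is the limit of $\varphi(0,x)$ at infinity. By locality, cyclicity and the cluster theorem \cite{Fr85}, it equals $\la\Om,u\Om\ra=O(\tau^{-\infty})$. Evaluating at $x=0$ proves the lemma, because $u\geq0$.
\end{proof}

\subsection{Proof of Proposition~\ref{count}}
Set $\eps=\tau^{-2}$ and $\rho=\tau^{-3/2}$. In this subsection points of energy-momentum space are written $p=(p^0,\vec p\,)$. Fix $q\in\Sp U$ with $q^0\leq E$, and let $\cH^q$ be the spectral subspace of the ball of radius $\eps/2$ around $q$. Define
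\[
\cN(T)=\sup\Big\{\int_{|x|\leq R}\|T(x)\Psi\|^2dx:\ \Psi\in\cH^q,\ \|\Psi\|\leq1\Big\}.
\]
The constants below do not depend on $q$. The main step is to show that, for $u,\tilde u$ as in Lemma~\ref{slow},
\begin{equation}\label{step}
\cN(u)\leq c\tau^{-1/4}\cN(\tilde u)+c\tau^{2d+8}+R^dO(\tau^{-\infty}).
\end{equation}
For a unit vector $\Psi\in\cH^q$ consider the measure
\[
\nu(\Sigma)=\int_{|x|\leq R}\|\one_{q+\Sigma}(U)u(x)\Psi\|^2dx .
\]
It is supported in $\{p^0\geq-E\}$, and its total mass is at most $\cN(u)\leq\cN(\tilde u)$. We split $\R^{1+d}$ into
\[
\Sigma_-=\{p^0\leq\max_k|p_k|-2\eps\},\quad\Sigma_0=\{p^0\leq\rho\}\setminus\Sigma_-,\quad\Sigma_+=\{p^0>\rho\}\setminus\Sigma_-,
\]
where $p_1,\dots,p_d$ are the components of $\vec p$.

\emph{The region $\Sigma_-$.} It is the union of the $2d$ half-spaces $\{p^0-v\cdot\vec p\leq-2\eps\}$, where $\pm v$ is a coordinate vector. Fix one of them and let $e=(1,v)$. A transition from $\cH^q$ into this half-space, shifted by $q$, changes $P_e$ by an amount in $[-2E-1,-\eps]$. Choose $\eta$ such that $\sigma\mapsto\int\eta(s)\e^{\I s\sigma}ds$ equals $1$ near this interval and is supported in $[-2E-2,-\eps/2]$. We can arrange that $|\eta(s)|\leq c_j\la\eps s\ra^{-j}$ for all $j$. In the $\nu$-measure of the half-space we may then replace $u$ by
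\[
T=\int\eta(s)u(se)ds .
\]
This operator lowers $P_e\geq0$ by at least $\eps/2$, so products of $n=O(\eps^{-1})$ of its translates annihilate $\Psi$. By locality, $u(se)$ commutes with $u(s'e+(0,x))$ for $|x|>8\tau+2|s-s'|$. Hence
\[
\int\|[T,T^*(x)]\|dx\leq c\int|\eta(s)\eta(s')|(\tau+|s|+|s'|)^d\,dsds'\leq c\eps^{-d-2}.
\]
Lemma~\ref{Bu} gives
\begin{equation}\label{minus}
\nu(\Sigma_-)\leq c\eps^{-d-3}=c\tau^{2d+6}.
\end{equation}

\emph{The region $\Sigma_0$.} It has diameter $O(\rho)$. Put $Q=\one_{q+\Sigma_0}(U)$. Since $0\leq u\leq\tilde u^2$,
\[
\|Qu(x)\Psi\|^2\leq\|QuQ\|\,\la\Psi,u(x)\Psi\ra\leq\|QuQ\|\,\|\tilde u(x)\Psi\|^2 .
\]
Lemma~\ref{cap}, with $E+1$ in place of $E$, and $\rho\tau=\tau^{-1/2}$ give
\begin{equation}\label{zero}
\nu(\Sigma_0)\leq c\tau^{-1/4}\cN(\tilde u).
\end{equation}

\emph{The region $\Sigma_+$.} With $H'=H-q^0$ we have the sum rule
\[
\la u(x)\Psi,H'u(x)\Psi\ra=\operatorname{Re}\la u(x)\Psi,u(x)H'\Psi\ra+\tfrac12\la\Psi,[u,[H,u]](x)\Psi\ra .
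\]
Here $H'\Psi\in\cH^q$ has norm at most $\eps$, and $[u,[H,u]]=-\I S_{(1,0)}$. Integrating over $|x|\leq R$ and using Lemma~\ref{slow}(3), we get
\[
\int p^0\,d\nu(p)\leq c\tau^{-2}\cN(\tilde u)+R^dO(\tau^{-\infty}).
\]
On the other hand, $p^0>-2\eps$ on $\Sigma_0$, so that
\[
\rho\,\nu(\Sigma_+)\leq\int p^0\,d\nu(p)+2\eps\,\nu(\Sigma_0)+E\,\nu(\Sigma_-).
\]
Thus $\nu(\Sigma_+)\leq c\tau^{-1/2}\cN(\tilde u)+c\tau^{2d+8}+R^dO(\tau^{-\infty})$. Together with \eqref{minus} and \eqref{zero}, this proves \eqref{step}.

\emph{Iteration.} Choose cutoffs $f_0\prec f_1\prec\dots\prec f_k$ with $f_0=1$ on $[-\frac12,1]$ and $k\geq4N$. Applying \eqref{step} $k$ times, and then $\cN(f_k(\xi))\leq cR^d$, we find
\begin{equation}\label{u0}
\cN(f_0(\xi))\leq c\big(\tau^{2d+8}+R^d\tau^{-N}\big).
\end{equation}

\emph{Return to $C$.} By the definition of $A$ and Lemma~\ref{slow}(2),
\[
\tau^{-1/2}\int_{|z|\leq1/2}(C^*C)(z)dz\leq c(\tilde A+c'\zeta)\leq c''\big(f_0(\xi)^2+\zeta\big)+O(\tau^{-\infty}).
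\]
For $|z|\leq\frac12$, the restriction of $U(z)^*$ to $\cH^q$ differs from a phase by at most $\eps$. Hence, for unit $\Psi\in\cH^q$,
\[
\Big(\int_{|x|\leq R}\|C(z+(0,x))\Psi\|^2dx\Big)^{1/2}\geq\Big(\int_{|x|\leq R}\|C(x)\Psi\|^2dx\Big)^{1/2}-\eps\,\cN(C)^{1/2}.
\]
Taking $\Psi$ which almost attains $\cN(C)$ and using \eqref{u0}, we obtain
\[
\cN(C)\leq c\tau^{1/2}\big(\tau^{2d+8}+R^d(\zeta+\tau^{-N})\big).
\]
Finally, every $\Psi\in\cH_E$ is an orthogonal sum of $O(\eps^{-d-1})$ vectors from subspaces $\cH^q$. By the Cauchy-Schwarz inequality this costs a factor $c\tau^{2d+2}$. \qed

\subsection{Proof of Theorem~\ref{L1}}
We may assume that $R$ is large. Put $\tau=R^{\epsilon/(4d+11)}$ and choose $J_\tau\in\fA(\cO_\tau)$ with $J-J_\tau=O(R^{-\infty})$. Let $\Pi\in\fA(\cO_\tau)$ be the spectral projection of $J_\tau^*J_\tau+J_\tau J_\tau^*$ for the interval $(R^{-2d},\infty)$. Both $J_\tau(1-\Pi)$ and $(1-\Pi)J_\tau$ have norm at most $R^{-d}$. So $J=\Pi J\Pi+O(R^{-d})$, and
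\[
|\la\Phi,J(x)\Psi\ra|\leq\|J\|\,\|\Pi(x)\Phi\|\,\|\Pi(x)\Psi\|+cR^{-d}\|\Phi\|\|\Psi\| .
\]
Moreover $\|\Pi\Om\|^2\leq R^{2d}(\|J_\tau\Om\|^2+\|J_\tau^*\Om\|^2)=O(R^{-\infty})$. Apply Prop.~\ref{count} to $\Pi$, with $N$ so large that $\tau^{-N}\leq R^{-d}$. \qed

\section{Haag-Ruelle operators on all states}\label{secLSZ}

We use Thm.~\ref{L1} in the following form. Let $J$ be almost local, with compact transfer and $J\Om=J^*\Om=0$. Suppose that $|k|\leq a$, and that $|k(x)|\leq c|x-y|^{-2d}$ for $|x-y|\geq R\geq1$. Then
\begin{equation}\label{use}
\Big\|\int k(x)J(s,x)dx\Big\|_E\leq c'\big(aR^\epsilon+R^{-d}\big),
\end{equation}
uniformly in $s$ and $y$. Indeed, $J$ maps $\cH_E$ into some $\cH_{E'}$, and both spaces are translation invariant.

\subsection{Proof of Theorem~\ref{LSZ}(1)}
Define $J\in\cL_m$ by
\begin{equation}\label{J}
J(t,x)=\partial_tB(t,x)+\I(\theta\om)(D_x)B(t,x).
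\end{equation}
Its transfer is contained in that of $B$, and $J\Om=0$. Since $B^*(t,x)\Om=\e^{\I(t\om(P)-x\cdot P)}B^*\Om$, we also have $J^*\Om=0$. Furthermore,
\[
\partial_tb_t(0)=\int k_t(-x)J(t,x)dx .
\]
By \eqref{kern} and \eqref{use}, applied to $J$ and $J^*$,
\[
\|\partial_tb_t(0)\|_E+\|\partial_tb_t(0)^*\|_E\leq ct^{\epsilon-d/2}.
\]
For small $\epsilon$ this is integrable, as $d\geq3$. So the limits exist and \eqref{rate} holds. If $B^*\Om=0$, then \eqref{use} applies to $B$ and $B^*$ themselves, and the limits vanish. By linearity they depend only on $\psi=B^*\Om$. \qed

\medskip
Applying this to translates of $B$ gives $U(z)a_+(\psi)U(z)^*=a_+(U(z)\psi)$. In particular, $b_t(y)$ converges to
\[
b_+(y):=a_+(U(0,y)\psi)
\]
at the rate \eqref{rate}, uniformly in $y$. Also $a_+^*(\psi)\Om=\psi$, because $b_t(0)^*\Om$ is constant. By Lemma~\ref{near}(1), $a_+(\psi)$ lowers the energy by at least $m/2$.

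\subsection{Commutation relations}

\begin{lemma}\label{CCR}
For $\psi_1,\psi_2\in\fh_0$ the following relations hold on $\cH_{\rm c}$:
\[
[a_+(\psi_1),a_+(\psi_2)]=0,\qquad[a_+(\psi_1),a_+^*(\psi_2)]=\la\psi_1,\psi_2\ra .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{near}(1), we can write $\psi_i=B_i^*\Om$ with $-\supp\widehat B_i$ in an arbitrarily small neighbourhood of a compact set $K\subset H_m$. We use the same $\theta$ for both operators. Lemma~\ref{near}(2) and the Cauchy-Schwarz inequality give
\[
\|[b_{1,t}(0),b_{2,t}(0)]\|_E\leq c\|k_t\|_\infty\|k_t\|_2\to0 .
\]
The compact set $K-K$ consists of $0$ and spacelike vectors, so it has positive distance from $\Sp U\setminus\{0\}$. Therefore $B_1B_2^*(y)\Om$ and $B_2(y)B_1^*\Om$ are multiples of $\Om$. It follows that
\[
M_y=[B_1,B_2^*(y)]-\la\Om,B_1B_2^*(y)\Om\ra
\]
satisfies $M_y\Om=M_y^*\Om=0$. Moreover $\|M_y\|=O(\la y\ra^{-\infty})$. Subtracting the vacuum expectation value from the commutator, we get
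\[
[b_{1,t}(0),b_{2,t}(0)^*]-\la\psi_1,\psi_2\ra=\int dy\int k_t(-x)\overline{k_t(-x-y)}\,M_y(t,x)\,dx .
\]
For fixed $y$, the inner integral is $O(t^{\epsilon-d})$ in $\|\cdot\|_E$ by \eqref{use}. It is also bounded by $\|k_t\|_2^2\|M_y\|$. The claim follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{LSZ}(2)}
The joint kernel of the $a_+(\psi)$ in $\cH_{\rm c}$ is translation invariant. By Lemma~\ref{CCR}, $W$ is a well-defined isometry, and it intertwines the translations. The orthogonal complement $\mathcal M$ of its range is therefore translation invariant. If $\mathcal M\neq\{0\}$, it contains a nonzero $\Psi\in\cH_{\rm c}$.

The vectors which generate the range of $W$ are mapped to such vectors by every $a_+^*(\psi)$. Hence $\mathcal M\cap\cH_{\rm c}$ is invariant under every $a_+(\psi)$. These operators lower the energy by at least $m/2$, so there is a longest product of them which does not annihilate $\Psi$. It produces a nonzero vector in $\mathcal M\cap\cK$. This is impossible, since $\cK$ lies in the range of $W$. \qed

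\section{Proof of Theorems~\ref{main} and \ref{LSZ}(3)}\label{secmain}

Define $\mathsf b_t,\mathsf b_+:\cH_{\rm c}\to L^2(\R^d;\cH)$ by $(\mathsf b_t\Psi)(y)=b_t(y)\Psi$ and $(\mathsf b_+\Psi)(y)=b_+(y)\Psi$. Since $\mathsf b_t\Psi=\e^{\I t\om(D_x)}B(t,\cdot)\Psi$, the norms $\|\mathsf b_t\|_E$ are uniformly bounded by \eqref{L2}. By Fatou's lemma, $\|\mathsf b_+\|_E$ is finite too. Put $\chi_t(y)=\chi(y/t^\alpha)$. Then \eqref{coll} reads
\[
C_t^\alpha=(\chi_t\mathsf b_t)^*\,\tilde h_t\,(\chi_t\mathsf b_t),\qquad\tilde h_t=\e^{\I t\om(D_x)}h_t\e^{-\I t\om(D_x)}=h\Big(\frac xt+\nabla\om(D_x)\Big).
\]
The support of $\chi_t$ has volume $O(t^{\alpha d})$. So \eqref{rate} gives, for every $E$ and small $\epsilon$,
\[
\|\chi_t(\mathsf b_t-\mathsf b_+)\|_E\leq c\,t^{\alpha d/2+1-d/2+\epsilon}\to0,
\]
because $\alpha<1-2/d$. Moreover $\chi_t\to1$ and $\tilde h_t\to h(\nabla\om(D_x))$ strongly. The operators $C_t^\alpha$ map $\cH_E$ into a fixed $\cH_{E'}$ and are uniformly bounded there. We conclude that
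\begin{equation}\label{Cplus}
C_t^\alpha\to C^+=\mathsf b_+^*\,h(\nabla\om(D_x))\,\mathsf b_+
\end{equation}
strongly on $\cH_E$, and that products converge to products. This proves Thm.~\ref{main}.

Let $\psi=B^*\Om$, and define $s:\fh\to L^2(\R^d)$ by $(s\varphi)(y)=\la U(0,y)\psi,\varphi\ra$. This map is bounded by \eqref{L2}, since $\psi$ has bounded energy, and $D_xs=sP$. On $\cH_{\rm c}$ we have $b_+(y)=W(a(U(0,y)\psi)\otimes1)W^*$. So \eqref{Cplus} is the second quantization of $s^*h(\nabla\om(D_x))s=h(\nabla\om(P))s^*s=\kappa$. This proves Thm.~\ref{LSZ}(3). \qed

\section{Detectors without collimator}\label{secbare}

In this section we prove Thm.~\ref{bare}. We write $\underline x=(x_1,\dots,x_n)$ and
\[
\mathbf h_t(\underline x)=\prod_lh_l(x_l/t),\qquad\tom=\sum_l\om(D_{x_l}),\qquad w_{ij}=\la x_i-x_j\ra^{-d}.
\]

\subsection{Reduction to a wave function}
Define $S_t:L^2(\R^{nd})\to\cH$ and $F_t=S_t^*\Psi$ by
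\begin{align*}
S_tG&=\int G(\underline x)B_n^*(t,x_n)\cdots B_1^*(t,x_1)\Om\,d\underline x,\\
F_t(\underline x)&=\la\Om,B_1(t,x_1)\cdots B_n(t,x_n)\Psi\ra .
\end{align*}
The range of $S_t$ has bounded energy, so $S_t$ is uniformly bounded by \eqref{L2}. On $\supp\mathbf h_t$ we have $|x_i-x_j|\geq c_0t$ for $i\neq j$, and this set has volume $O(t^{nd})$. Operators with different indices can therefore be commuted there with errors $O(t^{-\infty})$. For $\Psi\in\one_\Delta(U)\cH$, condition \eqref{adm} then gives
\begin{equation}\label{red}
C_{1,t}\cdots C_{n,t}\Psi=S_t\mathbf h_tS_t^*\Psi+O(t^{-\infty}).
\end{equation}
Write $B_l=B_l'+B_l''$ with $B_l'$ as in Lemma~\ref{near}(1). In $S_t\mathbf h_t$, a factor $B_l''^*$ can be commuted to the vacuum, which it annihilates. So on the right of \eqref{red} we may replace each $B_l$ by $B_l'$, which does not change $b_{l,+}$. From now on we assume that every $B_l$ lowers the energy by at least $m/2$, and we use one $\theta$ for all $l$.

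We have $S_t\e^{-\I t\tom}G=\int G(\underline y)\,b_{n,t}(y_n)^*\cdots b_{1,t}(y_1)^*\Om\,d\underline y$. By \eqref{rate} this converges for $G\in L^1\cap L^2$. Hence $S_t\e^{-\I t\tom}$ has a strong limit $S_+$, whose range consists of $n$-particle scattering states. Consequently $\e^{\I t\tom}F_t\to F_+:=S_+^*\Psi$ weakly.

\begin{proposition}\label{tight}
Let $d\geq5$, $\Psi\in\cH_{\rm c}$ and $\phi_t=F_t-\e^{-\I t\tom}F_+$. Then $\|\mathbf h_t\phi_t\|\to0$.
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{bare}]
By Prop.~\ref{tight}, the right side of \eqref{red} converges to
\[
S_+\prod_lh_l(\nabla\om(D_{x_l}))\,S_+^*\Psi .
\]
The operators $\kappa_l$ of Thm.~\ref{LSZ}(3) satisfy $\kappa_i\kappa_j=0$ for $i\neq j$, so $C_1^+\cdots C_n^+$ equals its normal-ordered product. By \eqref{adm}, $b_{1,+}(y_1)\cdots b_{n,+}(y_n)\Psi=F_+(\underline y)\Om$. The limit is therefore $C_1^+\cdots C_n^+\Psi$.
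\end{proof}

\subsection{Dispersive estimates}
Fix $\delta>0$. For $0\leq s\leq t$, $t\geq1$ and $\sigma\geq(1+\delta)t$, put
\[
V_s^l=\theta(D_x)\,\e^{-\I(\sigma-t)\om(D_x)}\,|h_l(x/t)|^2\,\e^{-\I(t-s)\om(D_x)}\,\theta(D_x).
\]

\begin{lemma}\label{disp}
Uniformly in $s$, $t$ and $\sigma$:
\begin{enumerate}
\item the kernel of $V_s^l$ satisfies $|V_s^l(y,x)|\leq c\sigma^{-d/2}$, and $|V_s^l(y,x)|\leq c|x-y|^{-2d}$ for $|x-y|\geq2\sigma$;
\item $\|w_{ij}(V_s^i\otimes V_s^j)w_{ij}\|\leq c\sigma^{-d/2}$ on $L^2(\R^{2d})$.
\end{enumerate}
The same holds with $h_l$ replaced by $1$.
\end{lemma}
\begin{proof}
Write $|h_l(x/t)|^2$ as an integral of plane waves $\e^{\I k\cdot x/t}$ against a Schwartz function of $k$. Each plane wave contributes $\e^{\I k\cdot x/t}$ times the Fourier multiplier
\[
\theta(p+k/t)\theta(p)\,\e^{-\I(\sigma-s)\varphi(p)},
\]
where $\varphi$ is a convex combination of $\om(\cdot+k/t)$ and $\om$. The multiplier vanishes unless $k/t$ lies in a fixed ball. These phases are bounded in $C^\infty$ and uniformly convex on compact sets, with $|\nabla\varphi|\leq1$. Also $\sigma\geq\sigma-s\geq\delta\sigma/(1+\delta)$. Now (1) follows by stationary phase.

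For (2), fix the total momentum $p_i+p_j$. The phase of the product of the two multipliers is uniformly convex in the relative momentum. So the kernel in $x_i-x_j$ is $O(\sigma^{-d/2})$. Since $\la\cdot\ra^{-d}\in L^2(\R^d)$, the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{tight}}
By density, we may take $\Psi=A\Om\in\cH_{\rm c}$ with $A$ almost local. Then $\|B_i(x)B_j(x')\Psi\|$ decays rapidly in $x'$. Commuting the two operators shows that it also decays rapidly in $x$ when $|x|\geq2|x'|$. Thus
\begin{equation}\label{init}
w_{ij}^{-1}B_i(x_i)B_j(x_j)\Psi\in L^2(\R^{2d};\cH).
\end{equation}

Put $\gamma_t=|\mathbf h_t|^2$. The vectors $\e^{\I t\tom}\gamma_t\e^{-\I t\tom}F_+$ converge in norm, and $\e^{\I t\tom}\phi_t\to0$ weakly. It is therefore enough to show that $\la\gamma_tF_t,\phi_t\ra\to0$.

\emph{Evolution to the future.} Let $J_l$ be associated with $B_l$ by \eqref{J}. Then $(\partial_\sigma+\I\tom)F_\sigma$ is a sum of $n$ terms, in which one $B_j$ is replaced by $J_j$. We commute $J_j$ to the left and use $J_j^*\Om=0$. This gives
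\[
(\partial_\sigma+\I\tom)F_\sigma=\sum_{i<j}r_\sigma^{ij},
\]
where $r^{ij}_\sigma$ is obtained from $F_\sigma$ by omitting $B_j$ and replacing $B_i$ by $[B_i(\sigma,x_i),J_j(\sigma,x_j)]$. By \eqref{L2} and Lemma~\ref{near}(2), $\|w_{ij}^{-1}r_\sigma^{ij}\|\leq c$. Let $\Theta=\prod_l\theta(D_{x_l})$, so that $\Theta\phi_t=\phi_t$. Duhamel's formula on $[t,\infty)$, in the weak sense, yields
\begin{equation}\label{fut}
|\la\gamma_tF_t,\phi_t\ra|\leq c\sum_{i<j}\int_t^\infty I_{ij}(\sigma)d\sigma,\qquad I_{ij}(\sigma)=\|w_{ij}\e^{-\I(\sigma-t)\tom}\Theta\gamma_tF_t\| .
\end{equation}

Take $\delta=c_0/16$. For $t\leq\sigma\leq(1+\delta)t$, the second bound in \eqref{kern} shows that $\e^{-\I(\sigma-t)\tom}\Theta\gamma_tF_t$ is supported in $\{|x_i-x_j|\geq c_0t/2\}$, up to $O(t^{-\infty})$. Hence $I_{ij}(\sigma)\leq ct^{-d}$ for these $\sigma$.

\emph{Evolution to the past.} Let $\sigma\geq(1+\delta)t$. In $\gamma_tF_t$ we commute $B_i$ and $B_j$ to the right. The error is $O(t^{-\infty})$ even after multiplication by $w_{ij}^{-1}$. By Lemma~\ref{disp}(2), with $h_l$ replaced by $1$, it contributes $O(\sigma^{-d/2})$ to $I_{ij}(\sigma)$. The other $n-2$ operators are removed by \eqref{L2}. With
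\[
\psi_s(x_i,x_j)=B_i(s,x_i)B_j(s,x_j)\Psi,\qquad V_s=V_s^i\otimes V_s^j,
\]
we obtain
\[
I_{ij}(\sigma)\leq c\|w_{ij}V_t\psi_t\|+c\sigma^{-d/2}.
\]
By \eqref{init} and Lemma~\ref{disp}(2), $\|w_{ij}V_0\psi_0\|\leq c\sigma^{-d/2}$. Next, with all operators taken at time $s$,
\[
\partial_s(V_s\psi_s)=V_s\big(J_i(x_i)B_j(x_j)+J_j(x_j)B_i(x_i)+[B_i(x_i),J_j(x_j)]\big)\Psi .
\]
After multiplication by $w_{ij}$, the commutator term is $O(\sigma^{-d/2})$, by Lemmas~\ref{near}(2) and \ref{disp}(2). The first term, evaluated at $(y,y')$, equals
\[
\Big(\int V_s^i(y,x)J_i(s,x)dx\Big)\Big(\int V_s^j(y',x')B_j(s,x')\Psi\,dx'\Big).
\]
By \eqref{use} and Lemma~\ref{disp}(1), the first factor is $O(\sigma^{\epsilon-d/2})$ in $\|\cdot\|_E$, uniformly in $y$. By \eqref{L2}, the second is bounded in $L^2(dy';\cH_E)$, for a suitable $E$. Since $\int\la y-y'\ra^{-2d}dy<\infty$, the weighted norm of this term is $O(\sigma^{\epsilon-d/2})$. The second term is treated in the same way.

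Integrating over $s\in[0,t]$ gives $I_{ij}(\sigma)\leq c\,t\,\sigma^{\epsilon-d/2}$. Inserting both bounds into \eqref{fut}, we arrive at
\[
|\la\gamma_tF_t,\phi_t\ra|\leq c\big(t^{1-d}+t^{2-d/2+\epsilon}\big).
\]
For $d\geq5$ and $\epsilon<\frac12$ this tends to zero. This is the only place where $d\geq5$ is used. \qed

\end{document}
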